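\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\tor}{\operatorname{tor}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\SL}{\operatorname{SL}(2,\mathbf C)}

\title{Duality and mutation invariance of the $\SL$-Reidemeister torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Menal-Ferrer and Porti: Conway mutation of a
hyperbolic knot preserves the Reidemeister torsion of each lift of the holonomy to
$\SL$. The proof combines Milnor duality with linear algebra, and it treats both
lifts at once.
\end{abstract}

\section{Introduction}

Let $K\subset S^3$ be a hyperbolic knot with exterior $M$, and let $C$ be a sphere
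that meets $K$ transversely in four points. Three half-turns $\tau_1,\tau_2,\tau_3$
of $C$ exchange these points in pairs, and with the identity they form a Klein
four-group $G$. If $\tau$ is one of them, regluing the two sides of $C$ by $\tau$
produces the mutant knot $K^\tau$, whose exterior we call $M^\tau$. As in
\cite{MPpreprint}, the surface $S=C\cap M$ is assumed to be essential, since
otherwise the knot does not change. By a theorem of Ruberman \cite{Ruberman},
$K^\tau$ is hyperbolic.

The holonomy of $M$ has two lifts to $\SL$, told apart by the trace $\pm2$ of a
meridian $\mu$. The twisted cohomology of $M$ vanishes for both \cite{MPacyclic}, so
each lift $\rho$ has a Reidemeister torsion $\tor(M,\rho)\in\mathbf C\setminus\{0\}$.

\begin{theorem}[Menal-Ferrer and Porti \cite{MPpreprint,MPjournal}]
\label{thm:main}
If $\rho$ and $\rho^\tau$ are lifts to $\SL$ of the holonomies of $M$ and $M^\tau$
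that give the meridians the same trace, then
$$
\tor(M,\rho)=\tor(M^\tau,\rho^\tau).
$$
\end{theorem}

Dunfield, Friedl and Jackson \cite{DFJ} observed this equality numerically. The proof
in \cite{MPpreprint} associates to each side of $C$ a line in a ruled quadric, and it
has to decide which ruling contains that line. This is done by deforming the
hyperbolic structure of one tangle until it fits an auxiliary symmetric tangle, by
means of hyperbolization, Ahlfors--Bers theory and a case of the density theorem. The
deformation is used again to fix a sign, and the lift of trace $+2$ is reached as a
limit of orbifold holonomies. The journal version \cite{MPjournal} extends the
statement to mutation along surfaces of genus two, which we do not consider.

The proof below needs no quadric, deformation or limit. The torsion of each tangle is
a vector in the six-dimensional space $\Lambda^2H^1(S;\rho)$, and $\tor(M,\rho)$ is
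the exterior product of the two vectors. Milnor duality imposes two linear equations
on each vector, and these equations say exactly that the vector is fixed by one of
the half-turns. The two tangles give different half-turns, which generate $G$, and the
theorem follows. Hyperbolic geometry serves only to know that $\rho$ is faithful and
acyclic, and to identify $\rho^\tau$ by Ruberman's theorem.

From \cite{MPpreprint} we keep the use of Mayer--Vietoris and the action of all three
half-turns on $H^1(S;\rho)$. Gluing torsions by an exterior product is an idea of
Johnson, see \cite{PortiSurvey}; for abelian coefficients, invariants of tangles and
cobordisms with values in exterior powers are studied in \cite{BCF,FM}. Deducing
mutation invariance from linear relations for tangles is the method of Conway's skein
theory, see \cite{LM}. The version closest to ours is due to Zibrowius
\cite{Zibrowius}, for the multivariable Alexander polynomial. The duality we use is
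Milnor's \cite{MilnorDuality}, and Agol and Dunfield \cite{AD} exploit the
self-duality of $\SL$-coefficients on sutured manifolds in a related way.

Section~\ref{sec:mutation} introduces the two vectors and ends with a criterion for
invariance, Proposition~\ref{prop:criterion}. The criterion is verified in
Section~\ref{sec:invariance}. Section~\ref{sec:other} comments on the range of the
argument.

\section{Mutation}
\label{sec:mutation}

Identify $C$ with the unit sphere of $\mathbf R^3$, so that $\tau_k$ is the half-turn
about the $k$-th axis, $C\cap K$ is the $G$-orbit of $(1,1,1)/\sqrt3$, and $S$ is
$G$-invariant. The equator $c_k=\{x_k=0\}$ divides $S$ into two pairs of pants
$$
P_k^{\pm}=S\cap\{\pm x_k\geq0\},\qquad k=1,2,3.
$$
The half-turn $\tau_k$ preserves each of $P_k^+$ and $P_k^-$, and the other two
half-turns exchange them. The group $\pi_1(S)$ has a free basis $x,y,z$ such that
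$x,y,z,xyz$ represent the boundary curves and $xy,yz,xz$ represent the equators. Each
$\pi_1(P_k^\pm)$ is a free factor of rank two.

Let $B_1,B_2$ be the balls bounded by $C$, and put $M_j=M\cap B_j$. Exactly one of the
half-turns exchanges the two ends of each arc of $K\cap B_j$; call it $\sigma_j$. As
$K$ is connected, $\sigma_1\neq\sigma_2$, and therefore
\begin{equation}
\label{eqn:generate}
G=\langle\sigma_1,\sigma_2\rangle .
\end{equation}

\begin{definition}
A representation $\rho:\pi_1(M)\to\SL$ is \emph{admissible} if $H^*(M;\rho)=0$ and its
restriction to each $\pi_1(P_k^\pm)$ is irreducible.
\end{definition}

A lift of the holonomy is admissible. Indeed, it is acyclic by \cite{MPacyclic}, it is
faithful on $\pi_1(S)$, and a free group of rank two does not embed in the solvable
group of triangular matrices. From now on $\rho$ is any admissible representation. Let
$E$ be its flat $\mathbf C^2$-bundle, and $\omega$ the parallel area form on the fibres
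given by the determinant. Bundle maps are required to be flat and to preserve $\omega$.

\subsection{The mutant representation}

The following facts are standard, cf.\ \cite{Ruberman,Tillmann}.

\begin{lemma}
\label{lem:lifts}
Each $\tau_k$ lifts to an automorphism $J_k$ of $E\vert_S$, unique up to sign. The
lifts satisfy $J_k^2=-\Id$, and $J_kJ_l=-J_lJ_k$ for $k\neq l$.
\end{lemma}

\begin{proof}
By Fricke's theorem \cite{Goldman}, an $\SL$-character of $\pi_1(S)$ is determined by
its values at $x,y,z,xyz,xy,yz,xz$. Now $\tau_k$ preserves each equator and permutes
the boundary curves, which are all meridians. Since traces do not depend on the
orientation of a curve, $E\vert_S$ and its pull-back by $\tau_k$ have the same
character. They are irreducible, hence isomorphic, and this gives $J_k$. By Schur's
lemma, $J_k$ is unique up to sign and $J_k^2=\pm\Id$.

Suppose $J_k^2=\Id$. On the fibre over the fixed point $p\in P_k^+$ of $\tau_k$, the
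map $J_k$ has determinant one, so it is $\pm\Id$. Then $\rho\circ\tau_{k*}=\rho$ on
$\pi_1(P_k^+,p)$. This group is generated by two loops that $\tau_k$ exchanges, so its
image is cyclic, contrary to irreducibility. Thus $J_k^2=-\Id$. Finally, $J_kJ_l$ lifts
the third half-turn, so its square is also $-\Id$, which means that $J_k$ and $J_l$
anticommute.
\end{proof}

Gluing $E\vert_{M_1}$ to $E\vert_{M_2}$ by a lift of $\tau$ gives a flat bundle on
$M^\tau$. Its monodromy is the \emph{mutant representation} $\rho^\tau$. We use
Ruberman's theorem in the following form: \emph{if $S$ is essential and $\rho$ lifts
the holonomy of $M$, then the mutant representation lifts the holonomy of the complete
hyperbolic structure of $M^\tau$} (\cite[Theorem~1.3 and its proof]{Ruberman}; see also
\cite[\S4]{Millichap}). As $M_1$ contains a meridian, this is the lift called
$\rho^\tau$ in Theorem~\ref{thm:main}.

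\subsection{Cohomology groups}

All cochains and cohomology groups have coefficients in the flat bundle, which we omit
from the notation.

\begin{lemma}
\label{lem:cohomology}
The cohomology of $S$, of $P_k^\pm$ and of $M_j$ is concentrated in degree one, where
it has dimension $4$, $2$ and $2$ respectively.
\end{lemma}

\begin{proof}
The surfaces retract to graphs, and their $H^0$ vanishes by irreducibility. Since
$H^*(M)=0$, Mayer--Vietoris gives $H^*(M_1)\oplus H^*(M_2)\cong H^*(S)$. So in each
case only $H^1$ survives, and its dimension is $-2\chi$. Here $\chi(M_j)=-1$, because
$\partial M_j$ has genus two.
\end{proof}

Write
$$
H=H^1(S),\qquad W=\Lambda^2H .
$$
The $J_k$ act on $H$ by pull-back, with the relations of Lemma~\ref{lem:lifts}. As
$-\Id$ acts trivially on even exterior powers, $G$ acts on $W$ and on $\Lambda^4H$.

\subsection{Torsions and exterior powers}

Fix a triangulation of $M$ in which $S$ and the equators are subcomplexes and $G$ acts
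simplicially on $S$. A space of cochains is a direct sum of fibres of $E$, one for each
simplex involved, so $\omega$ gives it a volume form. The fibres have even dimension,
hence this form does not depend on the order or the orientations of the simplices.

We recall the definition of torsion. Let $A$ be a finite cochain complex with volume
forms, such that all $A^i$ and $H^i(A)$ have even dimension. By induction on $i$, each
coboundary map $d$ has even rank. Choose cocycles $h^i$ that represent a basis of
$H^i(A)$, and a family $b^i$ in $A^i$ such that $db^i$ is a basis of $dA^i$. Set
\begin{equation}
\label{eqn:torsion}
\tor(A,h)=\prod_i\,[\,db^{i-1},h^i,b^i\,]^{(-1)^i},
\end{equation}
where the bracket is the volume of a basis of $A^i$. The product does not depend on the
$b^i$ or on the cocycles chosen in the given classes. All these families have even
length, so exchanging two of them, or changing the sign of one, does not affect a
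volume. For this reason no signs appear below.

If $A$ is acyclic, \eqref{eqn:torsion} is its Reidemeister torsion $\tor(A)$; some
authors take the inverse, which makes no difference to Theorem~\ref{thm:main}. If $A$
is not acyclic, we put $\tor(A)=0$. For the cochains of a pair $(X,Y)$ we write
$\tor(X,Y)$. This number is unchanged by subdivisions and collapses, and for a cobordism
it can be computed from a handle decomposition \cite[\S\S7--9]{MilnorWhitehead}.

If the cohomology of $A$ is concentrated in degree one, with basis $h_1,\ldots,h_n$,
then
$$
v(A)=\tor(A,h)\;h_1\wedge\cdots\wedge h_n\in\Lambda^nH^1(A)
$$
is nonzero and independent of the basis. By Lemma~\ref{lem:cohomology} this defines
$v(S)$, $v(P_k^\pm)$ and $v(M_j)$. The $J_k$ induce volume preserving isomorphisms of
cochain complexes, so
\begin{equation}
\label{eqn:natural}
g\,v(S)=v(S),\qquad g\,v(P_k^\pm)=v(gP_k^\pm)\qquad\text{for all }g\in G.
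\end{equation}

The next lemma is a special case of the multiplicativity of torsion
\cite[\S3]{MilnorWhitehead}. An exact sequence $0\to A'\to A\to A''\to0$ is
\emph{compatible with volumes} if, in each degree, a basis of $A'$ followed by a lift
of a basis of $A''$ has as its volume the product of their volumes.

\begin{lemma}
\label{lem:mult}
Let $0\to A'\to A\overset{p}{\to}A''\to0$ be compatible with volumes, all terms having
even dimension. Assume that the cohomologies of $A$ and $A''$ are concentrated in
degree one and have the same even dimension. Then
$$
p\,(v(A))=\tor(A')\,v(A'').
$$
\end{lemma}

\begin{proof}
If $A'$ is not acyclic, then $p$ is not an isomorphism on $H^1$, and both sides vanish.
Otherwise $p$ maps a basis $h$ of $H^1(A)$ to a basis of $H^1(A'')$. Let $b^i$ consist
of a family $b'^{\,i}$ for $A'$ and a lift of a family $b''^{\,i}$ for $A''$. Up to the
order of the families, $(db^{i-1},h^i,b^i)$ is the basis $(db'^{\,i-1},b'^{\,i})$ of
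$A'^{\,i}$ followed by a lift of the basis $(db''^{\,i-1},ph^i,b''^{\,i})$ of
$A''^{\,i}$. So it is a basis of $A^i$, the $b^i$ may be used in \eqref{eqn:torsion},
and $\tor(A,h)=\tor(A')\tor(A'',ph)$.
\end{proof}

\begin{definition}
The \emph{torsion vector} $\psi_j\in W$ of the tangle in $B_j$ is the image of $v(M_j)$
under the restriction $\Lambda^2H^1(M_j)\to\Lambda^2H$.
\end{definition}

Apply Lemma~\ref{lem:mult} to the Mayer--Vietoris sequence
$$
0\to C^*(M)\to C^*(M_1)\oplus C^*(M_2)\to C^*(S)\to0 .
$$
It is compatible with volumes, as one checks simplex by simplex, and the element $v$ of
its middle term is $v(M_1)\wedge v(M_2)$. In the sequence for $M^\tau$, the only change
is that restriction from $M_2$ is followed by a lift of $\tau$. We obtain
\begin{equation}
\label{eqn:gluing}
\psi_1\wedge\psi_2=\tor(M,\rho)\,v(S),\qquad
\psi_1\wedge\tau\psi_2=\tor(M^\tau,\rho^\tau)\,v(S).
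\end{equation}

\begin{proposition}
\label{prop:criterion}
If $\sigma_1\psi_1=\psi_1$ and $\sigma_2\psi_2=\psi_2$, then
$\tor(M,\rho)=\tor(M^\tau,\rho^\tau)$.
\end{proposition}

\begin{proof}
By \eqref{eqn:generate}, $\tau=g_1g_2$ with $g_j\in\{1,\sigma_j\}$. As $G$ acts
trivially on $\Lambda^4H$ by \eqref{eqn:natural},
$$
\psi_1\wedge\tau\psi_2=g_1\psi_1\wedge g_1\psi_2=g_1(\psi_1\wedge\psi_2)
=\psi_1\wedge\psi_2 .
$$
Now use \eqref{eqn:gluing}.
\end{proof}

\section{Invariance of the torsion vectors}
\label{sec:invariance}

It remains to show that $\sigma_j$ fixes $\psi_j$. In Subsection~\ref{subsec:duality}
we apply duality to $M_j$, once for each half-turn other than $\sigma_j$. In
Subsection~\ref{subsec:fixed} we read the two resulting equalities as linear equations
on $\psi_j$, and we show that they define the fixed subspace of $\sigma_j$.

\subsection{A duality}
\label{subsec:duality}

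\begin{lemma}
\label{lem:duality}
If $\tau_k\neq\sigma_j$, then $\tor(M_j,P_k^+)=\tor(M_j,P_k^-)$.
\end{lemma}

\begin{proof}
Since $\sigma_j$ exchanges the two sides of $c_k$, each arc of $K\cap B_j$ runs from one
side to the other. Shrink $P_k^+$ and $P_k^-$ slightly away from $c_k$. The rest of
$\partial M_j$ then consists of three annuli, each joining $P_k^+$ to $P_k^-$: a collar
of $c_k$ and the tubes around the two arcs. So $M_j$ is an orientable cobordism from
$P_k^+$ to $P_k^-$ that is a product along its sides. The lemma is now an instance of
Milnor's duality \cite{MilnorDuality}, whose proof we repeat in order to control the
sign.

Let $A$ be the cochain complex of a handle decomposition of $M_j$ relative to $P_k^+$.
Thus $A^i$ is the sum of the fibres of $E$ at the centres of the $i$-handles, and $d$ is
a signed sum of parallel transports, one for each intersection of an attaching sphere
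with a belt sphere. Turning the decomposition upside down gives a complex $\hat A$ for
$(M_j,P_k^-)$, in which $i$-handles become $(3-i)$-handles and the same paths are run
backwards. The form $\omega$ identifies each fibre with its dual, preserving volume, and
makes the adjoint of a parallel transport equal to its inverse. Hence
$\hat A^{3-i}=(A^i)^*$, and the coboundary of $\hat A$ is the transpose $d^{\,t}$, up to
a sign in each degree. In particular, if one complex is not acyclic then neither is, and
both torsions are zero.

Suppose they are acyclic. The signs just mentioned do not affect \eqref{eqn:torsion}.
Let $(\alpha^i,\beta^i)$ be the basis of $(A^i)^*$ dual to $(db^{i-1},b^i)$. Then
$d^{\,t}\alpha^{i+1}=\beta^i$, so the families $\alpha^i$ can be used to compute
$\tor(\hat A)$. Dual bases have inverse volumes, and therefore
$$
\tor(\hat A)=\prod_i[\,\beta^i,\alpha^i\,]^{(-1)^{3-i}}
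=\prod_i[\,db^{i-1},b^i\,]^{(-1)^i}=\tor(A).\qedhere
$$
\end{proof}

\subsection{Finding the fixed subspace}
\label{subsec:fixed}

Let $r_k^\pm:H\to H^1(P_k^\pm)$ be the restriction maps. As $H^1(P_k^\pm)$ is a plane,
we may define linear forms $\lambda_k^\pm$ and $\delta_k$ on $W$ by
$$
r_k^\pm u\wedge r_k^\pm u'=\lambda_k^\pm(u\wedge u')\,v(P_k^\pm),
\qquad
\delta_k=\lambda_k^+-\lambda_k^- .
$$

\begin{lemma}
\label{lem:forms}
The forms $\delta_k$ have the following properties.
\begin{itemize}
\item[(i)] $\delta_k(\psi_j)=0$ if $\tau_k\neq\sigma_j$.
\item[(ii)] $\delta_k\circ\tau_k=\delta_k$, and $\delta_k\circ\tau_l=-\delta_k$ for
$l\neq k$.
\item[(iii)] $\delta_k\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Lemma~\ref{lem:mult}, applied to the cochain sequence of the pair $(M_j,P_k^\pm)$,
says that $\lambda_k^\pm(\psi_j)=\tor(M_j,P_k^\pm)$. These two numbers agree by
Lemma~\ref{lem:duality}.

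(ii) By \eqref{eqn:natural}, $\tau_k$ preserves $\lambda_k^+$ and $\lambda_k^-$, and
the other half-turns exchange them.

(iii) We drop the index $k$. The monodromy along $c$ is not the identity, for otherwise
the image of $\pi_1(P^+)$ would be cyclic. So $\dim H^0(c)\leq1$, and the
Mayer--Vietoris sequence of $S=P^+\cup P^-$ gives
$\dim(\ker r^+\cap\ker r^-)\leq1$. Since $\dim\ker r^-\geq2$, there is $u\in H$ with
$r^-u=0$ and $r^+u\neq0$. The map $r^+$ is onto, because $\pi_1(P^+)$ is a free factor
of $\pi_1(S)$. So we can choose $u'\in H$ with $r^+u\wedge r^+u'\neq0$, and then
$\delta(u\wedge u')=\lambda^+(u\wedge u')\neq0$.
\end{proof}

\begin{proposition}
\label{prop:fixed}
For $j=1,2$, $\sigma_j\psi_j=\psi_j$.
\end{proposition}

\begin{proof}
Number the half-turns so that $\sigma_j=\tau_3$. As $J_3^2=-\Id$, the space $H$ is the
sum of the eigenspaces $H_\pm$ of $J_3$ for the eigenvalues $\pm i$. They are exchanged
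by $J_1$, which anticommutes with $J_3$, so both are planes. On the three summands of
$$
W=\Lambda^2H_+\oplus(H_+\otimes H_-)\oplus\Lambda^2H_- ,
$$
$\tau_3$ acts as $-1$, $1$ and $-1$. Hence its fixed subspace $F$ has codimension two.

By Lemma~\ref{lem:forms}(ii), $\delta_1$ and $\delta_2$ change sign under $\tau_3$, so
they vanish on $F$. They are linearly independent, because they are nonzero and
$\tau_1$ fixes the first and changes the sign of the second. Thus
$F=\ker\delta_1\cap\ker\delta_2$, and $\psi_j\in F$ by Lemma~\ref{lem:forms}(i).
\end{proof}

Propositions~\ref{prop:criterion} and~\ref{prop:fixed} give
$\tor(M,\rho)=\tor(M^\tau,\rho^\tau)$ for every admissible $\rho$. Both lifts of the
holonomy are admissible, so Theorem~\ref{thm:main} is proved.

\section{Other knots and other representations}
\label{sec:other}

The proofs of the two propositions did not use that $K$ is hyperbolic or that $S$ is
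essential. Recalling that a nonzero torsion means acyclicity, we have:

\begin{theorem}
Let $K\subset S^3$ be any knot, $C$ a sphere meeting it transversely in four points,
and $\rho$ an admissible representation. Then the mutant representation $\rho^\tau$ is
acyclic, and $\tor(M,\rho)=\tor(M^\tau,\rho^\tau)$.
\end{theorem}

Admissibility is a Zariski open condition on $\hom(\pi_1(M),\SL)$. So this also
recovers the invariance, stated in \cite[\S4]{MPpreprint}, for generic representations
in a component that contains a lift of the holonomy.

One can see where the argument stops in the cases where invariance is known to fail.
For the four-dimensional irreducible representation of $\SL$, the torsion vectors lie
in $\Lambda^4\mathbf C^8$. There the fixed subspace of a half-turn has codimension $32$,
so two equations cannot define it; an example of non-invariance is computed in
\cite[\S5]{MPpreprint}. For the twisted Alexander polynomial of \cite{DFJ} at
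$t\neq\pm1$, the monodromy no longer preserves $\omega$, which was needed in
Lemma~\ref{lem:duality}.

\end{document}
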